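\documentclass[a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\add}{\operatorname{add}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\CoCone}{\operatorname{CoCone}}
\newcommand{\B}{\mathcal B}
\newcommand{\oB}{\overline{\mathcal B}}
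\newcommand{\h}{\mathcal H}
\newcommand{\oh}{\overline{\mathcal H}}
\newcommand{\R}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathscr X}
\newcommand{\oX}{\overline{\mathscr X}}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}

\begin{document}

\title{Relative rigidity and $\tau$-tilting theory via mapping cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\R$ be a rigid subcategory, containing the projectives, of a Krull--Schmidt
extriangulated category with enough projectives and injectives, and put
$\h=\CoCone(\R,\R)$. Liu and Zhou related the relative rigid and maximal relative
rigid subcategories of $\h$ to the $\tau$-rigid and support $\tau$-tilting
subcategories of $\h/\R$. We give a short proof of their theorem from three
elementary properties of the mapping cone of a morphism $\Omega R\to A$. The proof
does not use that $\h/\R$ is abelian, and it needs neither Hom-finiteness nor
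contravariant finiteness of $\R$.
\end{abstract}

\maketitle

\section{Introduction}

A summand of a classical tilting module cannot always be exchanged for another one.
Two extensions of tilting theory repair this defect: the cluster tilting theory of
Buan, Marsh, Reineke, Reiten and Todorov \cite{BMRRT}, and the $\tau$-tilting theory
of Adachi, Iyama and Reiten \cite{AIR}. They are linked by ideal quotients. Factoring
a cluster tilting subcategory out of a triangulated category produces an abelian
category \cite{KZ}, and in the $2$-Calabi--Yau case cluster tilting objects become
support $\tau$-tilting modules in the quotient \cite{AIR}.

Without the Calabi--Yau condition, rigidity has to be replaced by the relative
rigidity of Yang and Zhu \cite{YZ}; see also Fu, Geng and Liu \cite{FGL}. Versions for
subcategories of triangulated categories are due to Iyama, J{\o}rgensen and Yang
\cite{IJY}, to Yang, Zhou and Zhu \cite{YZZ}, and to Zhou and Zhu \cite{ZZ}. Liu and
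Zhou \cite{LZ} carried the correspondence over to the extriangulated categories of
Nakaoka and Palu \cite{NP}. The purpose of this article is to simplify the proof of
their main theorem.

Throughout, $(\B,\EE,\mathfrak s)$ is a Krull--Schmidt extriangulated category with
enough projectives $\mathcal P$ and enough injectives $\mathcal I$, and $\R$ is a
subcategory with $\mathcal P\subseteq\R$ and $\EE(\R,\R)=0$. For a subcategory $\X$ of
$\h=\CoCone(\R,\R)$, we write $\oX$ for its image in $\h/\R$ and put
\[
\T(\X)=\{R\in\R\mid \EE(R,\X)=0\}.
\]

\begin{thm}\label{main}
{\rm (see Theorem \ref{main1} and Theorem \ref{main2})}
For every subcategory $\X$ of $\h$ the following hold.
\begin{itemize}
\item[\rm (1)] $\X$ is relative rigid if and only if $\oX$ is $\tau$-rigid and
$\X\cap\R\subseteq\T(\X)$.
\item[\rm (2)] $\X$ is maximal relative rigid and each object of $\Omega\R$ has a left
$\X$-approximation if and only if $\oX$ is support $\tau$-tilting and
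$\X\cap\R=\T(\X)$.
\end{itemize}
\end{thm}

This is \cite[Theorem 1.1]{LZ}, that is, \cite[Theorems 3.8 and 4.8]{LZ}, with its
conditions made explicit. The equality in (2) is a hypothesis of
\cite[Theorem 4.8]{LZ}. The inclusion in (1) is not printed in
\cite[Theorem 3.8]{LZ}, but the statement is false without it (Example \ref{ex}). In
\cite{LZ} the category $\B$ is also Hom-finite over a field and $\R$ is
contravariantly finite. We need neither assumption.

The proof in \cite{LZ} relies on the theory of hearts of cotorsion pairs \cite{LN},
on an $\Ext$-vanishing lemma from \cite{IJY}, and on a description of the
$\Ext$-projective objects of $\Fac\oX$. Later work gives a structural approach.
Gorsky, Nakaoka and Palu \cite{GNP} place relative tilting theory inside
$0$-Auslander extriangulated categories, where they compare several notions of
maximality. Pan and Zhu \cite{PZ} match silting objects with support $\tau$-tilting
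pairs when such a category is reduced, Hom-finite and Krull--Schmidt and has a
projective generator. For algebraic triangulated categories, Yang \cite{Y} passes
through two-term complexes.

None of these results is used below. Our tools are the six-term exact sequences of
an $\EE$-triangle and a single pullback. The presentations in (1) and the
approximation sequences in (2) are both mapping cones of morphisms $\Omega R\to A$,
so one computation (Proposition \ref{key}) handles them together. The same
computation identifies $\h$ with the class of quotients of objects of $\Omega\R$ in
$\B/\R$, which makes the closure properties of $\h$ immediate. Maximality then
follows from an explicit retraction, where \cite{ZZ,LZ} use an octahedral diagram.

Several ideas come from the works above. The functor $\FF$ of Section 2 goes back to
\cite{YZ} and is the relative extension functor used in \cite{GNP}. Constructing
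cokernels in the quotient by cones is familiar from \cite{KZ,LN}, and these cones
also occur in \cite{LZ}. Lemma \ref{H}(b) is a counterpart of \cite[Lemma 4.3]{ZZ}.
Adjoining the cone of an approximation is the Bongartz-type argument of
\cite[Lemma 2.6]{ZZ} and \cite[Proposition 4.7]{LZ}. The idea of composing a
presentation with an approximation appears in the proofs of \cite[Theorem 2.4]{ZZ}
and \cite[Theorem 4.8]{LZ}.

Section 2 contains the definitions and some standard facts. Section 3 treats mapping
cones and proves part (1), and Section 4 proves part (2). Section 5 gives an example
which explains the conditions on $\X\cap\R$.

\section{Preliminaries}

\subsection{Extriangulated categories}
We use the terminology of \cite{NP}. Subcategories are full and closed under
isomorphisms, finite direct sums and direct summands. Apart from the axioms, the
following three facts are all that we quote.
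\begin{itemize}
\item[(E1)] \cite[Corollary 3.12]{NP} An $\EE$-triangle
$A\xrightarrow{b}C\xrightarrow{c}D\overset{\delta}{\dashrightarrow}$ and an object $Y$
give exact sequences
\begin{gather*}
\Hom_\B(D,Y)\to\Hom_\B(C,Y)\to\Hom_\B(A,Y)\to\EE(D,Y)
\xrightarrow{c^*}\EE(C,Y)\xrightarrow{b^*}\EE(A,Y),\\
\Hom_\B(Y,A)\to\Hom_\B(Y,C)\to\Hom_\B(Y,D)\to\EE(Y,A)
\xrightarrow{b_*}\EE(Y,C)\xrightarrow{c_*}\EE(Y,D),
\end{gather*}
whose connecting maps are $y\mapsto y_*\delta$ and $y\mapsto y^*\delta$.
\item[(E2)] \cite[Proposition 3.15]{NP} For $\EE$-triangles
$A_j\to C_j\to D\dashrightarrow$, $j=1,2$, there are an object $M$ and $\EE$-triangles
$A_1\to M\to C_2\dashrightarrow$ and $A_2\to M\to C_1\dashrightarrow$.
\item[(E3)] \cite[Proposition 3.24 and its dual]{NP}
$\EE(\mathcal P,-)=0=\EE(-,\mathcal I)$.
\end{itemize}

\subsection{The quotient category}
The class $\h=\CoCone(\R,\R)$ consists of the objects $X$ that occur in an
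$\EE$-triangle $X\to R_0\to R_1\dashrightarrow$ with $R_0,R_1\in\R$. For $R\in\R$, the
symbol $\Omega R$ stands for the first term of any chosen $\EE$-triangle
\begin{equation}\label{syz}
\Omega R\xrightarrow{\ i\ }P\longrightarrow R\overset{\omega}{\dashrightarrow},
\qquad P\in\mathcal P,
\end{equation}
and $\Omega\R$ is the class of all such objects. Clearly $\h$ contains $\R$ and
$\Omega\R$ and is closed under finite direct sums.

Let $[\R]$ be the ideal of morphisms factoring through an object of $\R$. Put
$\oB=\B/[\R]$, and denote the images of morphisms and subcategories in $\oB$ by a
bar. Since idempotents split in $\B$, the zero objects of $\oB$ are the objects of
$\R$. We call a sequence $A\to A'\to A''\to0$ in $\oh$ \emph{exact} if its second
morphism is a cokernel of its first in $\oh$. In the setting of \cite{LZ} the category
$\oh$ is abelian, and this is the usual notion.

\begin{lem}\label{KS}
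If an indecomposable object $U\notin\R$ is a retract of $C$ in $\oB$, then it is a
direct summand of $C$ in $\B$.
\end{lem}

\begin{proof}
Some composite $U\to C\to U$ is congruent to $1_U$ modulo $[\R](U,U)$. This is a proper
ideal of the local ring $\End_\B(U)$, so the composite is invertible.
\end{proof}

\begin{lem}\label{iso}
In \eqref{syz}, a morphism $t\colon\Omega R\to Y$ lies in $[\R]$ if and only if it
factors through $i$. The map $\overline t\mapsto t_*\omega$ is an isomorphism
$\Hom_{\oB}(\Omega R,Y)\simeq\EE(R,Y)$.
\end{lem}

\begin{proof}
By (E1) and (E3), the sequence
$\Hom_\B(P,Y)\to\Hom_\B(\Omega R,Y)\to\EE(R,Y)\to0$ is exact. For $Y\in\R$ its third
term vanishes, so all morphisms from $\Omega R$ to objects of $\R$ factor through $i$.
As $P\in\R$, the first claim follows, and exactness gives the second.
\end{proof}

\subsection{Rigidity conditions}

\begin{defn}[\cite{LZ,IJY}]\label{def}
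Let $\X$ be a subcategory of $\h$.
\begin{itemize}
\item[(a)] $\X$ is \emph{relative rigid}, or \emph{$\R$-rigid}, if for all $X,Y\in\X$
and every $\EE$-triangle $Y\to I\to\Sigma Y\overset{\sigma}{\dashrightarrow}$ with
$I\in\mathcal I$, each morphism in $[\R](X,\Sigma Y)$ factors through $I\to\Sigma Y$.
It is \emph{maximal $\R$-rigid} if, in addition, no strictly larger subcategory of
$\h$ is $\R$-rigid.
\item[(b)] $\oX$ is \emph{$\tau$-rigid} if each $X\in\X$ has an exact sequence
$\Omega R_0\xrightarrow{\overline f}\Omega R_1\to X\to0$ in $\oh$, with
$R_0,R_1\in\R$, such that $\Hom_{\oB}(\overline f,Y)$ is surjective for all $Y\in\X$.
\item[(c)] $\oX$ is \emph{support $\tau$-tilting} if it is $\tau$-rigid and each
$\Omega R\in\Omega\R$ has an exact sequence
$\Omega R\xrightarrow{\overline a}X\to X'\to0$ in $\oh$, with $X,X'\in\X$, such that
$\overline a$ is a left $\oX$-approximation.
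\end{itemize}
\end{defn}

Conditions (b) and (c) are unaffected by closing $\oX$ under isomorphisms in $\oh$.
To work with (a), define for $X,Y\in\B$
\[
\FF(X,Y)=\{h^*\eta\mid R\in\R,\ h\in\Hom_\B(X,R),\ \eta\in\EE(R,Y)\}\subseteq\EE(X,Y).
\]
Since $\R$ is closed under direct sums, these sets are subgroups. They are stable
under pullback and pushforward, so $\FF$ is an additive subbifunctor of $\EE$.

\begin{lem}\label{F}
\begin{itemize}
\item[\rm (a)] For $R\in\R$ we have $\FF(R,-)=\EE(R,-)$, $\FF(-,R)=0$ and
$\FF(\Omega R,-)=0$.
\item[\rm (b)] $\X$ is $\R$-rigid if and only if $\FF(\X,\X)=0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) For the first equality take $h=1_R$. The second holds because $\R$ is rigid. The
third follows from (E3), since morphisms from $\Omega R$ to objects of $\R$ factor
through $P$ by Lemma \ref{iso}.

(b) Take $\sigma$ as in Definition \ref{def}(a). By (E1) and (E3), each
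$\eta\in\EE(R,Y)$ equals $j^*\sigma$ for some $j\colon R\to\Sigma Y$. Hence
$\FF(X,Y)=\{\alpha^*\sigma\mid\alpha\in[\R](X,\Sigma Y)\}$. By (E1), we have
$\alpha^*\sigma=0$ exactly when $\alpha$ factors through $I\to\Sigma Y$.
\end{proof}

From now on we use Lemma \ref{F} without comment.

\section{Mapping cones and $\tau$-rigid subcategories}

Let $a\colon\Omega R\to A$ be a morphism in $\B$, where $R\in\R$. A \emph{mapping cone}
of $a$ is the middle term of an $\EE$-triangle
\begin{equation}\label{cone}
A\xrightarrow{\ b\ }C\xrightarrow{\ c\ }R\overset{a_*\omega}{\dashrightarrow}.
\end{equation}
By Lemma \ref{iso}, every $\EE$-triangle whose third term lies in $\R$ is of this form.

\begin{prop}\label{key}
For the $\EE$-triangle \eqref{cone} and any $Y\in\B$, the following hold.
\begin{itemize}
\item[\rm (a)] $\overline b$ is a cokernel of $\overline a$ in $\oB$.
\item[\rm (b)] If $\FF(A,Y)=0$, then $\FF(C,Y)\simeq\Coker\Hom_{\oB}(\overline a,Y)$.
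\item[\rm (c)] If $\FF(Y,A)=0$, then $\FF(Y,C)=0$.
\end{itemize}
\end{prop}

\begin{proof}
Lemma \ref{iso} turns the first sequence of (E1) into an exact sequence
\begin{equation}\label{les}
\Hom_\B(C,Y)\to\Hom_\B(A,Y)\xrightarrow{y\mapsto\overline{ya}}
\Hom_{\oB}(\Omega R,Y)\simeq\EE(R,Y)\xrightarrow{c^*}\EE(C,Y)\xrightarrow{b^*}\EE(A,Y).
\end{equation}

(a) By \eqref{les}, a morphism $y$ with source $A$ factors through $b$ if and only if
$\overline{ya}=0$. It remains to see that $\overline b$ is an epimorphism. Let
$z\colon C\to Y$ satisfy $zb=sr$, where $r\colon A\to R'$, $s\colon R'\to Y$ and
$R'\in\R$. Since $\overline{ra}=0$, we can write $r=r'b$. Then $(z-sr')b=0$, so $z-sr'$
factors through $c\colon C\to R$. Hence $\overline z=0$.

(b) We have $\im c^*\subseteq\FF(C,Y)$ by definition, and
$b^*\FF(C,Y)\subseteq\FF(A,Y)=0$. As $\Ker b^*=\im c^*$, we get $\FF(C,Y)=\im c^*$. Now
apply \eqref{les}.

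(c) Let $h\colon Y\to R'$ and $\eta\in\EE(R',C)$, where $R'\in\R$. Since
$\EE(R',R)=0$, (E1) gives $\eta=b_*\eta'$ with $\eta'\in\EE(R',A)$. Thus
$h^*\eta=b_*h^*\eta'\in b_*\FF(Y,A)=0$.
\end{proof}

\begin{lem}\label{H}
\begin{itemize}
\item[\rm (a)] An object $X$ lies in $\h$ if and only if there is an epimorphism
$\Omega R\to X$ in $\oB$ with $R\in\R$. In particular, $\h$ is closed under direct
summands, and in \eqref{cone} we have $C\in\h$ whenever $A\in\h$.
\item[\rm (b)] Each $X\in\h$ has an exact sequence
$\Omega R_0\xrightarrow{\overline f}\Omega R_1\to X\to0$ in $\oh$, with
$R_0,R_1\in\R$, such that $\FF(X,Y)\simeq\Coker\Hom_{\oB}(\overline f,Y)$ for all
$Y\in\B$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The condition $X\in\h$ says that some $a\colon\Omega R\to X$ has a mapping cone in
$\R$. By Proposition \ref{key}(a), this means that $\overline a$ has zero cokernel, that
is, $\overline a$ is an epimorphism. The other claims follow because $\overline b$ and
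projections onto direct summands are epimorphisms.

(b) Take an $\EE$-triangle $X\to R_0\to R_1\dashrightarrow$ with $R_0,R_1\in\R$.
Applying (E2) to it and to $\Omega R_1\to P\to R_1\dashrightarrow$, we obtain
$\EE$-triangles $X\to M\to P\dashrightarrow$ and
$\Omega R_1\to M\to R_0\dashrightarrow$. The first splits, so the second exhibits
$X\oplus P$ as a mapping cone of some $f\colon\Omega R_0\to\Omega R_1$. Since $P$ is zero
in $\oB$ and $\FF(P,-)=0=\FF(\Omega R_1,-)$, the claim follows from
Proposition \ref{key}(a) and (b).
\end{proof}

This is enough for the first half of Theorem \ref{main}.

\begin{thm}\label{main1}
A subcategory $\X$ of $\h$ is $\R$-rigid if and only if $\oX$ is $\tau$-rigid and
$\X\cap\R\subseteq\T(\X)$.
\end{thm}

\begin{proof}
If $\FF(\X,\X)=0$, then $\oX$ is $\tau$-rigid by Lemma \ref{H}(b), and
$\EE(R,\X)=\FF(R,\X)=0$ for all $R\in\X\cap\R$.

For the converse it suffices to show that $\FF(X,\X)=0$ for each indecomposable
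$X\in\X$. If $X\in\R$, this holds because $X\in\T(\X)$. Otherwise choose $f$ as in
Definition \ref{def}(b), and let $C\in\h$ be its mapping cone. Then $\FF(C,\X)=0$ by
Proposition \ref{key}(b). Both $X$ and $C$ are cokernels of $\overline f$ in $\oh$, so
$X$ is a direct summand of $C$ by Lemma \ref{KS}. Hence $\FF(X,\X)=0$.
\end{proof}

\begin{rem}
Let $\mathcal W$ consist of the objects of $\X$ with no non-zero summand in $\R$. In
\cite[Definition 4.1]{LZ}, the $\tau$-rigidity in Definition \ref{def}(c) is expressed
by asking $\mathcal W$ to be $\R$-rigid. Theorem \ref{main1}, applied to $\mathcal W$,
shows that the two definitions agree.
\end{rem}

\section{Maximality and support $\tau$-tilting subcategories}

Since $\h$ is closed under finite direct sums and direct summands, an $\R$-rigid
subcategory $\X$ is maximal exactly when it contains every $Y\in\h$ with
$\FF(Y,\X)=\FF(\X,Y)=\FF(Y,Y)=0$.

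\begin{thm}\label{main2}
For a subcategory $\X$ of $\h$, the following are equivalent.
\begin{itemize}
\item[\rm (i)] $\X$ is maximal $\R$-rigid, and each object of $\Omega\R$ has a left
$\X$-approximation.
\item[\rm (ii)] $\oX$ is support $\tau$-tilting, and $\X\cap\R=\T(\X)$.
\end{itemize}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). By Theorem \ref{main1}, $\oX$ is $\tau$-rigid and
$\X\cap\R\subseteq\T(\X)$. Any $R\in\T(\X)$ satisfies $\FF(R,\X)=0=\FF(-,R)$, so it lies
in $\X$ by maximality.

Let $a\colon\Omega R\to X$ be a left $\X$-approximation of an object of $\Omega\R$, with
mapping cone $C\in\h$. Proposition \ref{key}(b) gives $\FF(C,\X)=0$.
Proposition \ref{key}(c), applied to $Y\in\X$ and to $Y=C$, then gives
$\FF(\X,C)=0=\FF(C,C)$. So $C\in\X$ by maximality, and
$\Omega R\xrightarrow{\overline a}X\to C\to0$ is the sequence required in
Definition \ref{def}(c).

\smallskip
(ii)$\Rightarrow$(i). By Theorem \ref{main1} we have $\FF(\X,\X)=0$. We first observe:
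\begin{equation}\label{star}
\text{if $\FF(Y,\X)=0$ and $Y$ is a retract in $\oB$ of an object of $\X$, then $Y\in\X$.}
\end{equation}
Indeed, the indecomposable summands of $Y$ outside $\R$ lie in $\X$ by Lemma \ref{KS},
and those in $\R$ lie in $\T(\X)\subseteq\X$.

Given $\Omega R\in\Omega\R$, choose $\Omega R\xrightarrow{\overline a}X\to X'\to0$ as in
Definition \ref{def}(c). Since $\mathcal P\subseteq\T(\X)\subseteq\X$, Lemma \ref{iso}
shows that $\binom{a}{i}\colon\Omega R\to X\oplus P$ is a left $\X$-approximation.
Moreover, by Proposition \ref{key}(a) and (b), the mapping cone $C\in\h$ of $a$ is
isomorphic to $X'$ in $\oh$ and satisfies $\FF(C,\X)=0$. So $C\in\X$ by \eqref{star}.

It remains to prove maximality. Let $Y\in\h$ satisfy $\FF(\X,Y)=0=\FF(Y,\X)$. For the
rest of the proof we work in $\oh$ and omit the bars on morphisms. Lemma \ref{H}(b) and
the previous paragraph provide exact sequences
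\[
\Omega R_0\xrightarrow{\ f\ }\Omega R_1\xrightarrow{\ g\ }Y\to0,
\qquad
\Omega R_j\xrightarrow{\ a_j\ }X_j\xrightarrow{\ b_j\ }C_j\to0\quad(j=0,1),
\]
where $X_j\in\X$, the morphism $a_j$ is a left $\oX$-approximation, and $C_j\in\X$ is
the corresponding mapping cone. There are morphisms $p,t,s$ such that
\begin{align*}
g&=pa_1 &&\text{by Proposition \ref{key}(b), since $\FF(X_1,Y)=0=\FF(C_1,Y)$;}\\
a_0&=tf &&\text{by Lemma \ref{H}(b), since $\FF(Y,X_0)=0$;}\\
a_1f&=sa_0 &&\text{since $a_0$ is a left $\oX$-approximation.}
\end{align*}
These relations give $(a_1-st)f=0$, $b_0tf=0$ and $psa_0=gf=0$. As $g$ is a cokernel of
$f$ and $b_0$ is a cokernel of $a_0$, we can write
\[
a_1-st=vg,\qquad b_0t=wg,\qquad ps=zb_0,
\]
with $v\colon Y\to X_1$, $w\colon Y\to C_0$ and $z\colon C_0\to Y$. Then
\[
(pv+zw)g=pa_1-pst+zb_0t=g.
\]
Since $g$ is an epimorphism, $pv+zw=1_Y$. Thus $Y$ is a retract of
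$X_1\oplus C_0\in\X$, and $Y\in\X$ by \eqref{star}.
\end{proof}

The two theorems can be restated as bijections.

\begin{cor}
The assignment $\X\mapsto\oX$ gives bijections
\begin{itemize}
\item[\rm (a)] from the $\R$-rigid subcategories of $\h$ with $\X\cap\R=0$ to the
$\tau$-rigid subcategories of $\oh$;
\item[\rm (b)] from the subcategories in Theorem \ref{main2}{\rm (i)} to the support
$\tau$-tilting subcategories of $\oh$.
\end{itemize}
\end{cor}

\begin{proof}
An indecomposable object of $\h$ outside $\R$ still has a local endomorphism ring in
$\oh$, and by Lemma \ref{KS} non-isomorphic ones stay non-isomorphic. Hence
$\X\mapsto(\oX,\X\cap\R)$ is a bijection from the subcategories of $\h$ to the pairs
consisting of a subcategory of $\oh$ and a subcategory of $\R$. Since $\R$ is rigid,
$\T(\X)$ depends only on $\oX$. Now apply Theorems \ref{main1} and \ref{main2}.
\end{proof}

\section{An example}

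Neither condition on $\X\cap\R$ can be removed from Theorem \ref{main}, even under all
the standing assumptions of \cite{LZ}.

\begin{exm}\label{ex}
Let $\B$ be the bounded derived category of finite-dimensional vector spaces over a
field $k$, and let $\R=\add k$. Then $\mathcal P=\mathcal I=0$, $\Omega\R=\add k[-1]$ and
$\h=\add(k\oplus k[-1])$. The category $\h$ has four subcategories:
\[
0,\qquad \add k,\qquad \add k[-1],\qquad \h.
\]
Their images in $\oh$ are $0,0,\oh,\oh$, all of which are support $\tau$-tilting. The
corresponding subcategories $\T(\X)$ are $\R,\R,0,0$.

Since $\FF(k,k[-1])=\Hom_\B(k,k)\neq0$, the subcategory $\h$ is not $\R$-rigid, although
its image is $\tau$-rigid. The other three are $\R$-rigid. In particular $0$ is not
maximal, although its image is support $\tau$-tilting. The maximal ones are $\add k$ and
$\add k[-1]$, which are the two satisfying $\X\cap\R=\T(\X)$.
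\end{exm}

\end{document}
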